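# Short proofs of restriction and Duval–Sibony duality in calibrated geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give direct proofs of the restriction theorem and the Duval–Sibony duality theorem of Harvey and Lawson for plurisubharmonic functions on a calibrated manifold. The first proof uses neither the Riemannian Hessian nor the minimality of calibrated submanifolds. The second obtains the Green's current and the Jensen measure together from one application of the algebraic Hahn–Banach theorem, with no closed cones and no compactness theorem for currents. The same argument removes the exactness hypothesis from their characterization of boundaries of positive currents.

## 1. Statements

The paper [HL06] does not label one result as its main theorem. It calls the restriction theorem (Theorem 1.4) "a fundamental result", and its principal duality result is Theorem 6.8. We prove both in full from the definitions, along with the boundary theorem (Theorem 9.1).

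Let $X$ be a Riemannian manifold with a calibration $\phi$. This is a closed $p$-form with $\phi(\xi)\le 1$ for all unit simple $p$-vectors $\xi$. Let $G$ be the set of those $\xi$ with $\phi(\xi)=1$. It is closed in the oriented Grassmann bundle, so it is locally compact and the projection $G\to X$ is proper. Thus a $p$-form $\alpha$ defines a continuous function $\alpha|_G$, which has compact support if $\alpha$ does.

A *$\phi$-submanifold* is an oriented $p$-dimensional submanifold whose tangent planes lie in $G$. The calibration is *integrable* if every $\xi\in G$ is a tangent plane of some $\phi$-submanifold.

For $f\in C^\infty(X)$ put
$$d^\phi f=\nabla f\,\lrcorner\,\phi,\qquad \mathcal H^\phi f=dd^\phi f-\nabla_{\nabla f}\phi .$$
As in [HL06, Definition 1.2 and Remark 1.3], $f$ is *plurisubharmonic* (psh) if $\mathcal H^\phi f\ge0$ on $G$, and *strictly psh* if $\mathcal H^\phi f>0$ on $G$. The manifold $X$ is *strictly $\phi$-convex* if it carries a strictly psh function $\rho$ with every set $\{\rho\le c\}$ compact. The *hull* of a nonempty compact set $K$ is
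$$\widehat K=\{x\in X: f(x)\le \max_K f\ \text{ for all psh } f\}.$$

A compactly supported $p$-dimensional current $T$ is *positive* if $T(\alpha)\ge 0$ whenever $\alpha|_G\ge0$. Such a current is a *Green's current for $(K,x)$* if there is a probability measure $\mu$ on $K$ with
$$T(dd^\phi f)=\int f\,d\mu-f(x)\qquad\text{for all } f\in C^\infty(X). \tag{1}$$
These are Definitions 5.12 and 6.7 of [HL06], where (1) is written $\partial_\phi\partial T=\mu-[x]$. Since all supports are compact, it suffices to check (1) for $f\in C_c^\infty(X)$.

**Theorem A (restriction).** *The restriction of a psh function to a $\phi$-submanifold is subharmonic in the induced metric. If $\phi$ is integrable, then conversely a smooth function that is subharmonic on every $\phi$-submanifold is psh.*

**Theorem B (Duval–Sibony duality).** *Let $X$ be strictly $\phi$-convex, let $K\subset X$ be nonempty and compact, and let $x\in X$. There is a Green's current for $(K,x)$ if and only if $x\in\widehat K$.*

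**Theorem C (boundaries).** *Let $X$ be strictly $\phi$-convex and let $S$ be a compactly supported current of dimension $p-1$. Then $S=\partial T$ for some compactly supported positive current $T$ if and only if $S(\beta)\ge0$ for every smooth $(p-1)$-form $\beta$ with $d\beta|_G\ge0$.*

## 2. Earlier proofs and what is new

Theorems A and B, and Theorem C for exact $\phi$, are due to Harvey and Lawson [HL06]. They were published as [HL09a, Theorem 1.4] and [HL09b, Theorems 3.8 and 4.1]. Theorem B extends work of Duval and Sibony [DS] in $\mathbb C^n$.

**Restriction.** The proof in [HL06, HL09a] combines four results:

- the expression of $\mathcal H^\phi f$ through the Riemannian Hessian;
- the formula $\mathcal H^\phi f(\xi)=\operatorname{tr}_\xi\operatorname{Hess}f$;
- the mean curvature formula for the Laplacian of a submanifold;
- the minimality of calibrated submanifolds.

The later version [HL12, Theorem 3.2] takes the trace condition as the definition and minimality as a hypothesis. Our proof uses none of the four. We restrict $d^\phi f$ to the submanifold first and differentiate afterwards.

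**Duality.** The proof in [HL06] introduces the cone of distributions $\partial_\phi\partial T$ with $T$ positive. It computes the polar of this cone (Lemma 6.10), proves that the cone is closed (Lemma 6.11), and separates it from a compact convex set of measures. The main work is closedness. This uses the structure of positive currents (Theorem 5.13), the Support Lemma 6.2, a reduction to distributions with fixed support, a mass bound, and weak compactness.

In $\mathbb C^n$, a short form of the separation argument appears in [NW, Section 4]. It also needs a closed cone, and it must then modify the separating function to make it globally psh. The Jensen measure has to be supplied separately. Another approach obtains Green's currents as limits of Poletsky-type discs [W, DF]. It is unavailable for a general calibration, which may have no $\phi$-submanifolds.

Our proof of Theorem B constructs a measure on $G$ by applying Hahn–Banach to an explicit sublinear functional. The closedness step and the separation step both disappear, and no limit of currents is taken. The shorter proof also gives more:

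1. Theorem C holds without the hypothesis, made in [HL06, HL09b], that $\phi$ is exact.
2. Theorem B needs no exhaustion function. One strictly psh function and compactness of the single hull $\widehat K$ suffice (Section 6).
3. Theorem B holds for non-parallel $\phi$ with the same operator $\partial_\phi\partial$. In [HL06, HL09b] this case is left to the reader, with a modified operator.

**Borrowed ideas.** Identity (3) below is a form of the first cousin principle of [HL82]. A special case of the restriction of $d^\phi f$ occurs in [HL06, Lemma 10.8]. The use of Hahn–Banach to produce positive currents goes back to [Su, HL83]. The sublinear envelope in Section 4 is the classical device behind M. Riesz's extension theorem and Edwards' theorem on Jensen measures [E]; see also [NW, Section 2]. Edwards compares functions on $X$, whereas we compare their images under $dd^\phi$ on $G$. The test function $\chi\circ u$ in Section 5 is standard and appears in [HL06, Lemma 3.2].

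**Background.** Beyond calculus on manifolds, we use three textbook facts.

- *Hahn–Banach:* every real-valued sublinear (subadditive and positively homogeneous) functional on a real vector space dominates a linear functional.
- *Riesz representation:* a positive linear functional on $C_c(Y)$, with $Y$ locally compact Hausdorff, is integration against a positive Radon measure.
- A nonnegative distribution is a positive Radon measure.

## 3. Proof of Theorem A

Let $\xi=e_1\wedge\dots\wedge e_p\in G$, with the $e_i$ orthonormal, and let $v$ be a tangent vector at the same point.

Parallel transport $\xi$ along a curve with velocity $v$ at $t=0$. The function $t\mapsto\phi(\xi_t)$ attains its maximum value $1$ at $t=0$, so $(\nabla_v\phi)(\xi)=0$. We may therefore write
$$Lf:=(\mathcal H^\phi f)|_G=(dd^\phi f)|_G. \tag{2}$$

Next,
$$\phi(e_1,\dots,e_{i-1},v,e_{i+1},\dots,e_p)=\langle v,e_i\rangle . \tag{3}$$
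Indeed, the left side is a linear form in $v$ of norm at most $1$, and it equals $1$ at the unit vector $e_i$. So (3) is the equality case of the Cauchy–Schwarz inequality.

Now let $j:M\to X$ be a $\phi$-submanifold and $g=f\circ j$. Then
$$j^*(d^\phi f)=\nabla^M g\,\lrcorner\,\mathrm{vol}_M .$$
To see this, take an oriented orthonormal basis $e_1,\dots,e_p$ of a tangent space of $M$. By (3), both sides take the value $(-1)^{i-1}df(e_i)$ on $(e_1,\dots,\widehat{e_i},\dots,e_p)$. Applying $d$ gives
$$j^*(dd^\phi f)=(\Delta_M g)\,\mathrm{vol}_M .$$
By (2), this says that
$$Lf(T_yM)=\Delta_M g(y)\qquad (y\in M). \tag{4}$$
Both assertions of Theorem A follow at once. ∎

## 4. A lemma that produces the measure

**Lemma.** *Let $E$ be a real vector space, $A:E\to C(G)$ a linear map, and $s:E\to\mathbb R$ a sublinear functional. Suppose that*

(i) *$Aa_0>0$ everywhere, for some $a_0\in E$;*

(ii) *$s(a)\ge0$ whenever $Aa\ge0$.*

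*Then there is a positive Radon measure $\nu$ on $G$ such that*
$$\int_G Aa\,d\nu\le s(a)\quad\text{whenever $Aa$ is compactly supported or nonnegative.} \tag{5}$$

*Proof.* For $h\in C_c(G)$ put
$$q(h)=\inf\{s(a): a\in E,\ Aa\ge h\}.$$
By (i), a large multiple of $a_0$ is admissible, so $q(h)<\infty$. For the same reason we can fix $b$ with $Ab\ge -h$. Every admissible $a$ then satisfies $s(a)+s(b)\ge s(a+b)\ge0$ by (ii), so $q(h)>-\infty$. Since $A$ is linear and $s$ is sublinear, $q$ is sublinear.

By Hahn–Banach there is a linear functional $\ell\le q$ on $C_c(G)$. If $h\le 0$, then $a=0$ is admissible and $\ell(h)\le0$. So $\ell$ is positive, and it is given by a positive Radon measure $\nu$. By construction,
$$\int h\,d\nu\le s(a)\qquad\text{whenever } h\in C_c(G),\ h\le Aa .$$
If $Aa$ has compact support, take $h=Aa$. If $Aa\ge0$, let $h\geq 0$ increase to $Aa$ and use monotone convergence. ∎

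## 5. Proof of Theorem B

If $T$ is a Green's current and $f$ is psh, then (1) and (2) give
$$0\le T(dd^\phi f)\le\max_K f-f(x).$$
Hence $x\in\widehat K$.

Conversely, let $x\in \widehat K$, and let $\rho$ be a strictly psh exhaustion function. Apply the Lemma with
$$E=C^\infty(X),\qquad A=L,\qquad s(f)=\max_K f-f(x).$$
Hypothesis (i) holds with $a_0=\rho$, and (ii) is exactly the statement that $x\in\widehat K$. With the resulting measure $\nu$, define
$$T(\alpha)=\int_G\alpha(\xi)\,d\nu(\xi). \tag{6}$$
We now use each of the two cases of (5) once.

*Compact support.* Fix a smooth convex function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. For smooth $u$ we have $d^\phi(\chi\circ u)=\chi'(u)\,d^\phi u$. By (3), $(du\wedge d^\phi u)(\xi)=\sum_i du(e_i)^2\ge0$ for $\xi\in G$. Hence
$$L(\chi\circ u)=\chi'(u)\,Lu+\chi''(u)\,(du\wedge d^\phi u)|_G\ \ge\ \chi'(u)\,Lu. \tag{7}$$

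Suppose that $u$ is strictly psh and negative on $K$. By (7), $L(\chi\circ u)$ is nonnegative on $G$ and positive over $\{u>0\}$. By (5),
$$\int_G L(\chi\circ u)\,d\nu\le s(\chi\circ u)=-\chi(u(x))\le0 .$$
So $\nu$ vanishes over $\{u>0\}$. Taking $u=\rho-c$ with $c>\max_K\rho$ shows that $\nu$ has compact support. Thus (6) defines a compactly supported positive current.

*The equation.* For $f\in C_c^\infty(X)$ put $\mu(f)=T(dd^\phi f)+f(x)$. Applying (5) to $f$ and to $-f$ gives
$$\min_K f\le\mu(f)\le\max_K f .$$
So $\mu$ is a nonnegative distribution supported in $K$, and $\mu(f)=1$ when $f=1$ on $K$. Hence $\mu$ is a probability measure on $K$, and (1) holds. ∎

## 6. Theorem C and a weaker hypothesis

*Proof of Theorem C.* If $S=\partial T$ with $T$ positive, then $S(\beta)=T(d\beta)\ge0$ whenever $d\beta|_G\ge0$.

For the converse, apply the Lemma to the space $E$ of smooth $(p-1)$-forms, with
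$$A\beta=d\beta|_G,\qquad s=S,\qquad a_0=d^\phi\rho .$$
Define $T$ by (6). If $u$ is strictly psh and negative on $\operatorname{supp}S$, then $\beta=d^\phi(\chi\circ u)$ vanishes near $\operatorname{supp}S$, so $S(\beta)=0$. By (5) and (7), $\nu$ vanishes over $\{u>0\}$. Taking $u=\rho-c$ with $c$ large shows that $T$ is a compactly supported positive current.

For compactly supported $\beta$, applying (5) to $\pm\beta$ gives $T(d\beta)=S(\beta)$. Hence $\partial T=S$. ∎

**Example.** Strict $\phi$-convexity does not imply that $\phi$ is exact, so Theorem C is more general than [HL06, Theorem 9.1]. Let $\Gamma\subset\mathbb C^2$ be the group generated by $(1,0)$ and $(i,1)$, and let $P$ be its real span. Give $X=\mathbb C^2/\Gamma$ the flat Kähler form $\phi$. Then $\int_{P/\Gamma}\phi=1$, so $\phi$ is not exact.

Let $N$ be the orthogonal projection onto $P^\perp$. The function $\rho(z)=\frac12|Nz|^2$ is an exhaustion of $X$. For a unit vector $e$, formula (4) gives $L\rho(e\wedge ie)=|Ne|^2+|N(ie)|^2$. This is positive because $P$ is not a complex line.

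**Proposition.** *In Theorem B, and in Theorem C with $K=\operatorname{supp}S\neq\emptyset$, strict $\phi$-convexity may be replaced by the assumption that $X$ carries a strictly psh function $\rho$ and that $\widehat K$ is compact. The current $T$ constructed above is supported in $\widehat K$.*

*Proof.* The exhaustion property was used only to show that $\nu$ has compact support. Let $y\notin\widehat K$, and choose a psh function $g$ with $\max_K g<0<g(y)$. For small $\varepsilon>0$, the function $u=g+\varepsilon\rho$ is strictly psh, negative on $K$, and positive at $y$. Both proofs show that $\nu$ vanishes over the neighborhood $\{u>0\}$ of $y$. So $\nu$ is supported over the compact set $\widehat K$. ∎

## 7. Agreement with the other definitions in [HL06]

Harvey and Lawson also give a second description of $\mathcal H^\phi$ and a second description of positivity. The proofs above need neither. We check that the theorems hold with these as well.

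**The $\phi$-Hessian.** For an endomorphism $B$, let
$$\lambda_\phi(B)(v_1,\dots,v_p)=\sum_i\phi(v_1,\dots,Bv_i,\dots,v_p).$$
Cartan's formula, $d\phi=0$, and the identity $[V,W]=\nabla_VW-\nabla_WV$ give
$$dd^\phi f=\mathcal L_{\nabla f}\phi=\nabla_{\nabla f}\phi+\lambda_\phi(\operatorname{Hess}f).$$
Thus $\mathcal H^\phi f=\lambda_\phi(\operatorname{Hess}f)$, which is their second description. This is the only place where we use $d\phi=0$. Also, summing (3) over $i$ with $v=Be_i$ gives $\lambda_\phi(B)(\xi)=\operatorname{tr}_\xi B$ for $\xi\in G$. This is their trace formula [HL06, Theorem 2.3].

**Positivity.** In the second description, $T$ is representable by integration and its tangent $p$-vector $\vec T$ lies $\|T\|$-almost everywhere in the convex hull of the fibre of $G$. A compactly supported current of this kind is clearly positive in our sense, which covers the "only if" parts of Theorems B and C.

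For the "if" parts, the current (6) has mass $\mathbf M(T)\le\nu(G)<\infty$, so it is representable by integration. Moreover,
$$\mathbf M(T)\le\nu(G)=T(\phi)=\int\phi(\vec T)\,d\|T\|\le \mathbf M(T).$$
Hence $\phi(\vec T)=1$ almost everywhere. Since $\vec T$ has mass norm one, it is a convex combination of unit simple $p$-vectors. Where $\phi(\vec T)=1$, each of these with positive weight must lie in $G$. So the currents we construct are positive in the second sense too.
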